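# Arbitrary spectra of kink internal modes in inhomogeneous sine-Gordon equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any increasing sequence of positive frequencies below the phonon band, finite or converging to the band edge, is the exact mode spectrum of a stable sine-Gordon kink held by a smooth decaying force. Stable kinks can also carry localized modes inside the band, and the modes below the band impose a sharp ceiling on their frequencies. For a wide class of forces we give a necessary and sufficient condition for the number of internal modes to be infinite.

## 1. Introduction

A kink can store energy in its internal (shape) modes, and this governs phenomena such as resonant collisions [1]. The pure sine-Gordon kink has no such mode [2]. Perturbations can create them [3,4], and their number can grow without bound as a parameter is varied [4,5].

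González, Bellorín, García-Ñustes, Guerrero, Jiménez and Vázquez [6] found a one-parameter family of forces for which a kink of

$$\phi_{tt}-\phi_{xx}+\sin\phi=F(x)\tag{1}$$

has infinitely many internal modes. We know of no stronger result for this equation. It leaves open which forces have this property, which frequencies can occur, and whether a localized mode can lie inside the phonon band.

Related questions have been studied in spectral theory. Reflectionless potentials realize prescribed bound states [7], and have been used to design field theories with a given finite kink spectrum [8]. Distant wells with one level each appear in Ref. [9], and prescribed levels are obtained from an intermediate value theorem in Refs. [10,11]. Eigenvalues inside the continuum go back to von Neumann and Wigner [12]. Dense sets of them were built by Naboko [13], using rationally independent wave numbers, and by Simon [14]. We borrow these ideas, together with the device of tuning a potential to the phase of a solution (see Ref. [15]).

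The constructions of Refs. [12–15] do not prescribe the levels below the continuum, and their potentials change sign, whereas the potential of a kink is attractive everywhere. Sharp bounds on embedded eigenvalues are known in terms of the size of the potential (see Ref. [16]). Links between discrete levels and embedded spectrum are studied in Refs. [9,17]. In particular, a sign-changing lattice potential can have an embedded eigenvalue while its discrete levels converge faster than exponentially [17].

In this letter we answer the three questions above. We characterize the forces that give infinitely many modes, under a mild condition on their tails. We determine all possible spectra of a stable kink below the band. Finally, if $\omega_n$ are the frequencies below the band, we prove that every mode inside the band has a frequency $\omega$ satisfying

$$\sqrt{\omega^2-1}\le\liminf_{N\to\infty}\frac1{\log N}\sum_{n\le N}\sqrt{1-\omega_n^2}.$$

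This bound is optimal for every sequence $\omega_n$ without abnormally small gaps.

Section 2 fixes the terminology and Section 3 recalls the known examples. Section 4 treats general forces. Section 5 constructs kinks with prescribed modes, Section 6 deals with modes inside the band, and Section 7 contains our conclusions.

## 2. Internal (shape) modes

Throughout, $F$ is continuous and tends to zero as $|x|\to\infty$. A *kink* is a static solution $\phi$ of Eq. (1) with $\phi(-\infty)=0$ and $\phi(+\infty)=2\pi$. Small oscillations $f(x)e^{i\omega t}$ around it obey

$$(1+H)f=\Gamma f,\qquad H=-\partial_x^2-q,\qquad q=1-\cos\phi,\qquad \Gamma=\omega^2 .\tag{2}$$

Since $q\to0$, the phonon band (the essential spectrum) is $\Gamma\ge1$. Since $q\ge0$ and $q\not\equiv0$, there is at least one eigenvalue below the band. These eigenvalues are simple and can accumulate only at $1$. We write them as

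$$\Gamma_n=1-\kappa_n^2,\qquad \kappa_0>\kappa_1>\dots>0 .$$

The level $\Gamma_0$ is the pinned translation mode, and the others are the *internal modes*. An *embedded mode* is an $L^2$ solution of Eq. (2) with $\Gamma=1+k^2$, $k>0$.

The kink is spectrally stable if $\Gamma_0\ge0$. If $\Gamma_0>0$, it is also Lyapunov stable in $H^1\times L^2$. Indeed, the conserved energy of a perturbation $w$ is then coercive near zero, being $\frac12\|w_t\|^2+\frac12\langle w,(1+H)w\rangle+O(\|w\|_{H^1}^3)$.

Besides the min–max principle and Dirichlet–Neumann bracketing, we use three known facts.

**(A)** The equation $y''+py=0$ is called *oscillatory* at $+\infty$ if its solutions have arbitrarily large zeros. It is nonoscillatory there if and only if, for some $X$, $\int pf^2\le\int f'^2$ for all $f\in C_c^\infty(X,\infty)$. The operator $H$ has infinitely many negative eigenvalues if and only if $y''+qy=0$ is oscillatory at one of the two ends [18,19].

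**(B)** If $W\ge0$ is bounded and compactly supported, the negative eigenvalues $-\nu_j^2$ of $-\partial_x^2-W$ on the line satisfy $\sum_j\nu_j\ge\frac14\int W$ [20,21].

**(C)** If $Hf=k^2f$ with $f$ real and nonzero, the Prüfer variables $f=R\sin\theta$, $f'=kR\cos\theta$ satisfy

$$\theta'=k+\frac qk\sin^2\theta,\qquad(\log R^2)'=-\frac qk\sin2\theta .\tag{3}$$

## 3. Exponential and power-law perturbations

The kink $4\arctan e^{Bx}$ of Ref. [4] is held by an exponentially decaying force. It has $q=2\,\mathrm{sech}^2Bx$ and finitely many modes.

The kink $\pi+2\arctan Bx$ of Ref. [6] is held by

$$F(x)=\frac{2B\,[(2B^2-1)x-B^2x^3]}{(1+B^2x^2)^2}.\tag{4}$$

It has $q=2/(1+B^2x^2)$. The number of modes is infinite for $B^2<8$ and finite for $B^2>8$.

Both examples rely on an explicit kink, and a single parameter fixes all the frequencies.

## 4. Perturbation with a general decay

Let $G(x)=\frac12e^{-|x|}$. The function $u=G*F$ is the linear response of the vacuum to the force, that is, the bounded solution of $-u''+u=F$. It decides whether the number of modes is finite, without any knowledge of the kink.

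**Theorem 1.** *Suppose that, at each end of the line, either $F=O(|x|^{-1/2})$ or $F$ eventually does not change sign. Then a kink of Eq. (1) has infinitely many internal modes if and only if*

$$y''+\tfrac12u(x)^2\,y=0$$

*is oscillatory at $+\infty$ or at $-\infty$.*

*Proof.* By (A) and symmetry, it suffices to show that $q$ and $u^2/2$ are both oscillatory or both nonoscillatory at $+\infty$. Put $\psi=\phi-2\pi$ and $K(x)=e^{-|x|/2}$. The static equation gives

$$\psi=u+G*(\psi-\sin\psi).\tag{5}$$

Hence $|u|\le|\psi|+2G*|\psi|$.

For large $x$ we have $|\psi-\sin\psi|\le\frac34|\psi|$, so $|\psi|\le|u|+\frac34G*|\psi|+C\min(1,e^{-x})$ on the line. The operator $(1-\frac34G*)^{-1}=1+\frac34K*$ preserves positivity, so $|\psi|\le|u|+\frac34K*|u|+Ce^{-x/2}$. Since $G\le K$ and $G*K\le2K$, both choices $z=u$ and $z=\psi$ satisfy

$$|u|+|\psi|+G*|\psi|\le C\big(|z|+K*|z|+e^{-x/2}\big).\tag{6}$$

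Let $p$ be one of the two potentials and suppose it is nonoscillatory. Let $\tilde p$ be the other one. Take $z=\psi$ if $p=q$ and $z=u$ otherwise, so that $z^2\le3p$ for large $x$. The estimates below are for large $x$.

*Decay.* The equation $y''+py=0$ has a positive solution on some $[x_0,\infty)$, $x_0>0$. This solution is concave, so $v=y'/y$ satisfies

$$v'=-p-v^2,\qquad 0\le v\le\frac1{x-x_0}.\tag{7}$$

Thus $\int_x^\infty z^2\le3v(x)\le C/x$. Splitting the convolution at $x/2$ gives $(K*|z|)^2\le4K*z^2\le C/x$.

If $F=O(x^{-1/2})$, then $u=O(x^{-1/2})$ directly. If $F$ eventually has one sign, then $|u'|\le|u|+Ce^{-x}$, because $|G'|=G$. In that case Eq. (6) gives

$$|u(x)|\le C\int_x^{x+1}|u|+Ce^{-x}\le C\big(K*|z|+e^{-x/2}\big).$$

So $u=O(x^{-1/2})$ in both cases. By Eq. (6) with $z=u$, the same holds for $\psi$.

*Comparison.* Equation (5) now gives $|\psi-u|\le Cx^{-1}G*|\psi|+Ce^{-x/2}$. Also $|q-\frac12u^2|\le\frac1{24}\psi^4+\frac12|\psi^2-u^2|$. With Eq. (6) we obtain

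$$\tilde p\le\Big(1+\frac Cx\Big)p+Cr+Ce^{-x/4},\qquad r(x)=\frac1x\int_{x/2}^\infty K(x-\xi)z(\xi)^2\,d\xi .$$

Let $f\in C_c^\infty(X,\infty)$ with $X$ large. In $\int rf^2$ insert

$$f(x)^2\le2f(\xi)^2+2|x-\xi|\,\Big|\int_\xi^xf'(s)^2ds\Big| .$$

Use $z(\xi)^2\le3p(\xi)$ in the first term and $z(\xi)^2\le C/x$ in the second. For $s$ between $x$ and $\xi$ we have $1/x\le(1+|x-\xi|)/s$. Fubini's theorem then yields

$$\int rf^2\le C\int x^{-1}pf^2+C\int x^{-2}f'^2 .$$

Moreover $\int e^{-x/4}f^2\le C\int x^{-2}f'^2$, because $f(x)^2\le x\int_0^xf'^2$. Therefore, for some $c>0$ independent of $X$,

$$\int\tilde pf^2\le\int\Big(1+\frac cx\Big)pf^2+\int\frac c{x^2}f'^2 .\tag{8}$$

*Absorbing the errors.* Set $x_1=x_0+c+2$, $g=1+c/(x-x_1)$ and $P=1-c/x^2$. An integration by parts and Eq. (7) give

$$0\le\int P\Big(f'-\frac{gv}Pf\Big)^2=\int\Big\{Pf'^2-gpf^2+v\Big[g'+v\Big(\frac{g^2}P-g\Big)\Big]f^2\Big\}.$$

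By the upper bound in Eq. (7), the square bracket is at most

$$c\,(x_0+c+1-x_1)\,x^{-3}+O(x^{-4}),$$

which is negative for large $x$. Hence $\int gpf^2\le\int Pf'^2$ if $X$ is large. Since $g\ge1+c/x$, Eq. (8) gives $\int\tilde pf^2\le\int f'^2$. So $\tilde p$ is nonoscillatory. ∎

Hille's criterion [22] now gives an explicit test. The modes are infinite in number if $\liminf_{x\to\infty}x\int_x^\infty u^2>\frac12$, or if the analogous condition holds at $-\infty$. They are finite in number if the upper limit is below $\frac12$ at both ends.

For the force (4) we have $u^2/2=2/(B^2x^2)+O(x^{-4})$. Thus *every* kink of that model has infinitely many modes exactly when $B^2<8$.

## 5. Perturbation with prescribed internal modes

The restrictions on the $\Gamma_n$ listed in Section 2 turn out to be the only ones.

**Theorem 2.** *Let $0\le\Gamma_0<\Gamma_1<\dots<1$ be a finite sequence, or an infinite one tending to $1$. There exist a smooth force, tending to zero with all its derivatives, and a kink crossing the value $\pi$ only once, such that the eigenvalues of Eq. (2) are exactly the $\Gamma_n$.*

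We build $q$ from disjoint wells, recover $\phi$ from $q=1-\cos\phi$, and define $F=-\phi''+\sin\phi$.

For a bounded $W\ge0$ supported in $[-a,a]$, let $-\mu(W)^2$ be the bottom of the spectrum of $-\partial_x^2-W$ on the line. Call $W$ a *single-level well* on $[-a,a]$ if its second Neumann eigenvalue on that interval is nonnegative. We use the same terms for translates.

**Lemma 1.** *Let $W$ be a single-level well on $[-a,a]$ with $\mu=\mu(W)>0$. Let $0<\varepsilon\le\frac12$ and $b\ge\mu^{-1}\log(2/\varepsilon)$. On $[-a-b,a+b]$, the Dirichlet and Neumann problems each have exactly one negative eigenvalue $-\lambda^2$, and $|\lambda-\mu|\le\varepsilon\mu$.*

*Proof.* The quadratic form is nonnegative on a subspace of codimension one, so there is at most one negative eigenvalue.

Fix $f(a)$ and minimize $\int(f'^2+\lambda^2f^2)$ to the right of $a$. The minimum is $\alpha f(a)^2$, where $\alpha=\lambda$ on the line, $\alpha=\lambda\tanh\lambda b$ for the Neumann problem, and $\alpha=\lambda\coth\lambda b$ for the Dirichlet problem. The same holds on the left. So the sign of the form of $-\partial_x^2-W+\lambda^2$ is decided by

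$$Q_{\lambda,\alpha}[f]=\int_{-a}^a(f'^2-Wf^2+\lambda^2f^2)+\alpha\big(f(a)^2+f(-a)^2\big).$$

We have $Q_{\mu,\mu}\ge0$, with equality at the ground state on the line.

For $\lambda=(1+\varepsilon)\mu$, the bound $\tanh\lambda b\ge1-\varepsilon^2/2$ gives $\lambda\tanh\lambda b\ge\mu$. So the Neumann spectrum lies at or above $-\lambda^2$.

For $\lambda=(1-\varepsilon)\mu$, the bound $\tanh\lambda b\ge1-\varepsilon$ gives $\lambda\coth\lambda b\le\mu$. So the lowest Dirichlet eigenvalue is at most $-\lambda^2$. Since it is not below the lowest Neumann eigenvalue, the lemma follows. ∎

*Narrow wells.* The square well of depth $2$ has $\mu=1$ at half-width $\pi/4$, hence $\mu>1$ at half-width $1$. Choose two smooth functions:

- $\Phi$, nondecreasing from $\Phi=0$ on $x\le-1$ to $\Phi=2\pi$ on $x\ge1$, and equal to $\pi$ only at $0$;
- $\Psi$, supported in $[-1,1]$, with $0\le\Psi<\pi$.

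Take both so close to $\pi$ on most of $[-1,1]$ that $1-\cos\Phi$ and $1-\cos\Psi$ have $\mu\ge\mu_*$ for some $\mu_*>1$.

For $0<d\le1$, the potentials $1-\cos\Phi(x/d)$ and $1-\cos\Psi(x/d)$ are single-level wells on $[-1,1]$, because $(\pi/2)^2>2$. Their $\mu$ tends to zero with $d$. The first will be the core of the kink.

*Wide wells.* The second Neumann eigenvalue $E$ of $-\partial_y^2-2\,\mathrm{sech}^2y$ on any interval $[-A,A]$ is positive. Indeed, its eigenfunction $f$ is odd and can be taken positive on $(0,A]$, and then $E\int_0^Af\tanh y\,dy=f(A)\,\mathrm{sech}^2A$.

This eigenvalue stays positive when the potential is multiplied by a cutoff with values in $[0,1]$. The uncut potential has $\mu=1$ and integral $4$. Cutting off far away and rescaling, we obtain real $\rho_m\in C_c^\infty(-A_m,A_m)$ and $\eta_m\in(0,1)$, $m\ge1$, such that

$$\mu(\rho_m^2)=1,\qquad\int\rho_m^2\to4,\qquad\eta_m\to0,\tag{9}$$

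and such that $(1+\eta_m)\rho_m^2$ has a positive second Neumann eigenvalue on $[-A_m,A_m]$. By strict monotonicity,

$$\mu\big((1-\eta_m)\rho_m^2\big)<1<\mu\big((1+\eta_m)\rho_m^2\big).\tag{10}$$

*Joining the wells.* Put $\kappa_n=\sqrt{1-\Gamma_n}\le1$ and $\gamma_n=1-\kappa_{n+1}/\kappa_n$. Omitting undefined entries, set

$$\varepsilon_n=\min\Big\{\frac18,\ \frac{\mu_*-1}2,\ \frac1{n+1},\ \frac{\gamma_{n-1}}{10},\ \frac{\gamma_n}{10}\Big\},\qquad b_n=\frac2{\kappa_n}\log\frac2{\varepsilon_n}.\tag{11}$$

The intervals $\Delta_n=[(1-4\varepsilon_n)\kappa_n,(1+4\varepsilon_n)\kappa_n]$ are then disjoint. We use cells $J_n=[c_n-a_n-b_n,\,c_n+a_n+b_n]$, placed next to one another without overlap, and one parameter $\tau_n\in[0,1]$ for each cell. Write $\tau=(\tau_n)$.

**Lemma 2.** *Let $W_n^\tau$ be a single-level well on $[c_n-a_n,c_n+a_n]$, continuous in $\tau$ from the product topology to the supremum norm. If there are infinitely many cells, assume $\sup_\tau\|W_n^\tau\|_\infty\to0$. Suppose that $\mu_n=\mu(W_n^\tau)$ satisfies*

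$$\mu_n\le(1-2\varepsilon_n)\kappa_n\ \text{ if }\tau_n=0,\qquad\mu_n\ge(1+2\varepsilon_n)\kappa_n\ \text{ if }\tau_n=1 .\tag{12}$$

*Then, for some $\tau$, the negative eigenvalues of $-\partial_x^2-\sum_nW_n^\tau$ are exactly the $-\kappa_n^2$.*

*Proof.* Let $-\lambda_n(\tau)^2$, with $\lambda_n\ge0$ and $n=0,1,\dots$, be the min–max values of this operator. They are continuous in $\tau$, because the total potential is continuous in the supremum norm. Let $T_n$ be the nearest-point projection onto $[-2\varepsilon_n\kappa_n,2\varepsilon_n\kappa_n]$, and put

$$D_n(\tau)=\mu_n-\kappa_n+T_n(\lambda_n-\mu_n).$$

By Eq. (12), $D_n\le0$ when $\tau_n=0$ and $D_n\ge0$ when $\tau_n=1$.

Consider the map that sends each $\tau_n$ to the point of $[0,1]$ nearest to $\tau_n-D_n(\tau)$. It has a fixed point by the Schauder–Tychonoff theorem. The sign conditions force every $D_n$ to vanish there.

At this point $|\mu_n-\kappa_n|\le2\varepsilon_n\kappa_n$, so Lemma 1 applies in every cell with $\varepsilon=\varepsilon_n$. The Dirichlet and Neumann values of $\lambda$ in $J_n$ lie within $\varepsilon_n\mu_n\le2\varepsilon_n\kappa_n$ of $\mu_n$. They therefore lie in $\Delta_n$ and decrease with $n$.

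Any half-line not covered by cells contributes a nonnegative operator. Bracketing now shows that $\lambda_n$ lies between the two values of cell $n$, and that there are no further negative eigenvalues. Hence $T_n(\lambda_n-\mu_n)=\lambda_n-\mu_n$, and $D_n=0$ reads $\lambda_n=\kappa_n$. ∎

*Proof of Theorem 2.* Take $c_0=0$ and place $J_1,J_2,\dots$ successively to the right of $J_0$.

Use the core $\Phi(x/d)$ in $J_0$, and the narrow bump $\phi=2\pi-\Psi((x-c_n)/d)$ in $J_n$ for $1\le n<n_1$. In these cells $a_n=1$, and $d$ runs linearly from a small value to $1$ as $\tau_n$ runs from $0$ to $1$. Then Eq. (12) holds. For a finite sequence, all cells are of this type.

For an infinite sequence and $n\ge n_1$, take $a_n=A_1/\kappa_n$, $\sigma_n=1+(2\tau_n-1)\eta_1$ and

$$\phi=2\pi+2\arcsin\Big[\sqrt{\sigma_n/2}\;\kappa_n\,\rho_1\big(\kappa_n(x-c_n)\big)\Big].$$

Here $q=\sigma_n\kappa_n^2\rho_1(\kappa_n(x-c_n))^2$, which is a single-level well with $\mu_n=\kappa_n\mu(\sigma_n\rho_1^2)$. Choose $n_1$ so large that the square bracket is at most $\frac12$ in modulus and Eq. (12) holds. This is possible by Eq. (10), since $\kappa_n,\varepsilon_n\to0$.

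Elsewhere let $\phi$ equal its vacuum value. Then $\phi$ is a smooth kink for the force $F=-\phi''+\sin\phi$, which tends to zero with all its derivatives. Lemma 2 gives the required eigenvalues below the band. Finally, $q=0$ for $x\le-1$, so no nonzero solution with $\Gamma\ge1$ is square integrable. ∎

## 6. Perturbation with modes inside the phonon band

For any kink define

$$S_N=\sum_{n=0}^N\kappa_n,\qquad k_*=\liminf_{N\to\infty}\frac{S_N}{\log N}\in[0,\infty].$$

If there are finitely many modes, we set the missing $\kappa_n$ equal to zero.

**Theorem 3.** *If a kink of Eq. (1) has an embedded mode with $\Gamma=1+k^2$, then*

$$S_N\ge k\log N-\tfrac k2\log\log N-C\tag{13}$$

*for all large $N$. In particular $k\le k_*$.*

*Proof.* The eigenfunction has $f,f''\in L^2$, so $f'\in L^2$ and $R\in L^2$. Put $M_\pm(X)=\int_0^Xq(\pm s)\,ds$. By Eq. (3),

$$R(\pm X)^2\ge R(0)^2e^{-M_\pm(X)/k}.$$

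The functions $e^{-M_\pm/k}$ are thus integrable and nonincreasing, hence $o(1/X)$. It follows that $\int_{-X}^Xq\ge2k\log X$ for large $X$.

Let $W\le q$ be the multiple of $q\,\mathbf 1_{[-X,X]}$ with $\int W=2k\log X$. The number of negative eigenvalues $-\nu_j^2$ of $-\partial_x^2-W$ equals the number of zeros of the zero-energy solution that is $1$ for $x\le-X$. At most one zero lies beyond $X$.

If two consecutive zeros bound an interval $I\subset[-X,X]$, Lyapunov's inequality [18] gives $|I|\int_IW\ge4$. By the Cauchy–Schwarz inequality there are at most $\frac12(2X\int W)^{1/2}$ such intervals. So the number of negative eigenvalues is at most $2+\sqrt{kX\log X}$.

Choose $X=N^2/(4k\log N)$. For large $N$ this number is at most $N+1$. The min–max principle and (B) then give

$$S_N\ge\sum_j\nu_j\ge\tfrac14\int W=\tfrac k2\log X,$$

which is Eq. (13). ∎

The next theorem shows that the ceiling $k_*$ cannot be lowered, even when all the modes below the band are fixed in advance. We assume that the relative gaps $\gamma_n=1-\kappa_{n+1}/\kappa_n$ satisfy

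$$\log(1/\gamma_n)=O(n^\delta)\quad\text{for every }\delta>0 .\tag{14}$$

This holds, for example, whenever $\gamma_n\ge n^{-C}$ for large $n$.

**Theorem 4.** *Let $0\le\Gamma_0<\Gamma_1<\dots\to1$ satisfy Eq. (14). Let $k_1,k_2,\dots$ be finitely or countably many distinct positive numbers. Suppose that either*

*(i) the $k_j$ are linearly independent over $\mathbb Q$ and smaller than $k_*$, or*

*(ii) $k_*=\infty$.*

*Then there exist a smooth force, tending to zero with all its derivatives, and a kink crossing $\pi$ only once, whose eigenvalues below the band are exactly the $\Gamma_n$ and which has an embedded mode at every $\Gamma=1+k_j^2$.*

*Proof.* We modulate the wide wells so rapidly that their bound states hardly change, while the solutions at the wave numbers $k_j$ are forced to decay.

*The modulation.* For $m\ge1$, and with $j$ running over the available indices up to $m$, define

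$$h_m(\theta)=C_m\prod_j\cos^m(\theta_j-\pi/4)\ \text{ in case (i)},\qquad h_m(\theta)=\Big(1+\sum_j2^{-j}\sin2\theta_j\Big)^{1/2}\ \text{ in case (ii)}.$$

The constant $C_m$ makes the mean of $h_m^2$ over the angles equal to $1$. Both functions are smooth.

Along any line $\theta_j=\alpha_j+k_js$, the functions $h_m^2$ and $h_m^2\sin2\theta_j$ are finite trigonometric sums in $s$. Their frequencies do not depend on the $\alpha_j$, and their coefficients are bounded uniformly in the $\alpha_j$. Their constant terms are $1$ and $e_{j,m}$ respectively, where

$$e_{j,m}=\frac m{m+1}\ \text{ in case (i)},\qquad e_{j,m}=2^{-j-1}\ \text{ in case (ii)}.$$

In case (i) this follows from rational independence, from $\sin2\theta=2\cos^2(\theta-\pi/4)-1$, and from the ratio of means $\langle\cos^{2m+2}\rangle/\langle\cos^{2m}\rangle=(2m+1)/(2m+2)$. In both cases $e_j=\lim_me_{j,m}$ satisfies

$$e_jk_*>k_j .\tag{15}$$

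*The wells.* Take $c_0=0$. Place the odd cells successively to the right of $J_0$ and the even cells successively to the left. Use the core in $J_0$ and narrow bumps for $1\le n<n_1$, as before, with $\phi=\Psi((x-c_n)/d)$ on the left. The indices $n_1<n_2<\cdots$ are chosen below.

Let $f_j$ solve $Hf_j=k_j^2f_j$ with $f_j(0)=0$ and $f_j'(0)=1$. On each side, let $R_j,\theta_j$ be its Prüfer variables with respect to $s=|x|$. The remaining wells are defined one after another, moving outward.

For $n_m\le n<n_{m+1}$, put $a_n=A_m/\kappa_n$ and $\sigma_n=1+(2\tau_n-1)\eta_m$. Let $s_n=|c_n|-a_n$ be the inner edge of the well, and set

$$\vartheta_j(s)=\theta_j(s_n)+k_j(s-s_n),\qquad \zeta_n(s)=\sqrt{\sigma_n/2}\;\kappa_n\,\rho_m\big(\kappa_n(s-|c_n|)\big)\,h_m(\vartheta(s)).$$

In $J_n$, let $\phi$ be the vacuum value plus $2\arcsin\zeta_n$, so that $W_n^\tau=2\zeta_n^2$. The phases $\theta_j(s_n)$ depend only on earlier wells, and they do so continuously. Hence $W_n^\tau$ is well defined and continuous in $\tau$.

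*Averaging.* Fix $m$ and let $\kappa_n\to0$. The following estimates are uniform in the phases and in $\sigma_n$.

In the variable $y=\kappa_n(s-|c_n|)$, the operator of the well becomes $\kappa_n^2(-\partial_y^2-\sigma_n\rho_m^2h_m^2)$. The nonconstant terms of the trigonometric sums have frequencies of order $1/\kappa_n$ in $y$. An integration by parts shows that the primitives of $\rho_m^2(h_m^2-1)$ and $\rho_m^2(h_m^2\sin2\vartheta_j-e_{j,m})$, taken from $-A_m$, are $O(\kappa_n)$. Consequently

$$\Big|\int\rho_m^2(h_m^2-1)f^2dy\Big|\le C\kappa_n\|f\|_{H^1(-A_m,A_m)}^2 .$$

So the rescaled ground state energy and second Neumann eigenvalue converge to those of $\sigma_n\rho_m^2$.

Also $\int W_n^\tau=O(\kappa_n)$, so Eq. (3) gives $\theta_j-\vartheta_j=O(\kappa_n)$ inside the well. The change of $\log R_j^2$ across the well is therefore

$$-\frac1{k_j}\int W_n^\tau\sin2\theta_j\,ds=-\frac{\kappa_n}{k_j}\Big(\sigma_ne_{j,m}\int\rho_m^2+O(\kappa_n)\Big).\tag{16}$$

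We can thus choose $n_m$, independently of $\tau$, so large that for $n\ge n_m$ the wells built with $\rho_m$ and $h_m$ have these properties:

- they are single-level wells and satisfy Eq. (12), by Eq. (10) and $\varepsilon_n\to0$;
- $\zeta_n$ and its first $m$ derivatives are bounded by $1/(2m)$, and $\int W_n^\tau\le1$;
- the error $O(\kappa_n)$ in Eq. (16) is at most $1/m$ in modulus for all $j\le m$;
- $A_m\le\log n$.

Then $\phi$ is a smooth kink, and $F=-\phi''+\sin\phi$ tends to zero with all its derivatives. Lemma 2 provides a $\tau$ for which the eigenvalues below the band are exactly the $\Gamma_n$.

*Square integrability.* Fix $j$. By Eq. (15), choose $0<k'<k_*$ and $0<\beta<2e_j/k_j$ with $\beta k'>2$.

By Eqs. (9) and (16), each well of large index $n$ lowers $\log R_j^2$ by at least $2\beta\kappa_n$. Inside a wide well, $\log R_j^2$ varies by at most $1/k_j$, and between wells it is constant. Since the $\kappa_n$ decrease, those of either parity with index at most $n$ sum to at least $S_n/2-1$. Hence

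$$R_j^2\le Ce^{-\beta S_n}\quad\text{on }J_n .$$

For large $N$ we have $S_N\ge k'\log N$. Apply this with $N=n+\lceil1/\kappa_n\rceil$, for which $S_N\le S_n+2$. We obtain

$$e^{-\beta S_n}\le C\,(n+1/\kappa_n)^{-\beta k'}.$$

By Eqs. (11) and (14) and the bound $A_m\le\log n$, the length of $J_n$ is $O(n^\delta/\kappa_n)$ for every $\delta>0$. Therefore

$$\int_{J_n}f_j^2\le C_\delta\,n^{\delta+1-\beta k'}.$$

This is summable when $\delta<\beta k'-2$. The cells cover the line, so $f_j\in L^2$. ∎

As an example, let $\kappa_n\sim An^{-\alpha}$ with gaps obeying Eq. (14).

- If $\alpha>1$, no kink with these modes has an embedded mode.
- If $\alpha<1$, any countable set of frequencies $\omega>1$ can be embedded.
- If $\alpha=1$, the hydrogen-like case, embedded modes can be dense in $1<\omega<\sqrt{1+A^2}$, and none can lie above this interval.

## 7. Conclusions

Infinitely many internal modes are not tied to a special force. For the forces of Theorem 1, they occur exactly when the linear response makes $y''+\frac12u^2y=0$ oscillatory.

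Stability places no restriction on the positive frequencies below the band. Every finite set of them, and every sequence increasing to the band edge, belongs to a stable kink.

Modes inside the band are possible, but only when accompanied by infinitely many modes below it. Under Eq. (14), the supremum of their possible frequencies is exactly $\sqrt{1+k_*^2}$ whenever $k_*>0$.

Some points remain open. We have not decided when the endpoint $k=k_*$ is attained, or what the ceiling is when Eq. (14) fails. Theorem 4 does not exclude embedded modes besides the prescribed ones. Our kinks are not monotone, since their tails carry the bumps on which the higher modes live. This is unavoidable for embedded modes, because a monotone kink gives a potential of bounded variation, which has none [23]. The possible spectra of monotone kinks below the band remain to be determined.
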